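\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Lossless Bloch oscillations of attractive Bose-Einstein condensates
in uniformly accelerated 1-D optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that interactions alone can remove Landau-Zener tunneling from a
uniformly accelerated optical lattice. For any fixed acceleration ratio
$a/a_c\ge75$, with $a_c$ the Landau-Zener critical acceleration, and any
sufficiently shallow lattice, there is an attractive interaction at which the
Gross-Pitaevskii equation has an exactly lossless, spatially periodic
solution. All bands are retained, and the condensate gains one Bloch momentum
per Bloch period forever. Without interactions, more than $98\%$ of the atoms
would tunnel at each Bragg resonance. The required interaction is bounded
explicitly from above and below.
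\end{abstract}
\maketitle

Bloch oscillations in accelerated optical lattices~\cite{bendahan} have become
a standard way of transferring momentum to cold atoms. Morsch {\it et
al.}~\cite{morsch} observed them in Bose-Einstein condensates, together with
their breakdown by Landau-Zener tunneling, and described the interactions by
an effective lattice depth~\cite{choi}. Later work, much of it based on a
nonlinear two-mode model~\cite{wu,zobay,liu}, showed that repulsion enhances
tunneling out of the lowest band and that attraction can suppress
it~\cite{jona,wimberger,trimborn,deffner}. The closest results to ours concern
autoresonance, in which phase locking makes a fast passage nearly
complete~\cite{barak,batalov}. Losses have also been reduced by shaping the
drive~\cite{garanin,bason,rodzinka}, most recently at the anti-resonances of
modulated accelerations~\cite{alibabaei}. Undamped or long-lived nonlinear
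oscillations are known in discrete models, which have no continuum to tunnel
into~\cite{scharf,gaul,driben}, and long-lived ones for spatially modulated
interactions~\cite{salerno}. For a constant depth and a constant acceleration,
non-interacting atoms can never be transported without loss~\cite{footnote1}.
In this paper, we show that interacting atoms can. To our knowledge, this is
the first proof that the tunneling loss can vanish exactly in the continuum
Gross-Pitaevskii equation with constant depth, acceleration and interaction.

A lattice of period $d$ and depth $U_0$ defines, for atoms of mass $M$, the
Bloch momentum $p_{\rm B}=2\pi\hbar/d$, velocity $v_{\rm B}=p_{\rm B}/M$ and
energy $E_{\rm B}=p_{\rm B}^2/M$. At acceleration $a$, the linear theory
predicts that a fraction $r=\exp(-a_c/a)$ tunnels per Bloch period, where
$a_c=\pi U_0^2/8\hbar p_{\rm B}$. A condensate of density $n_0$ and scattering
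length $a_s$ has the interaction ratio $C=4\pi n_0\hbar^2a_s/ME_{\rm B}$
\cite{morsch}. We introduce
\begin{equation}
\epsilon=\frac{U_0}{E_{\rm B}},\qquad
\alpha=\frac{\pi a}{2a_c},\qquad
\kappa=-\frac{2C}{\epsilon},
\end{equation}
so that $\kappa>0$ means attraction. Lengths are measured in $d/2\pi$ and
times in $2\hbar/E_{\rm B}$. The Bloch period is then $T=2/\alpha\epsilon^2$
and the lattice velocity is $qv_{\rm B}$, with $q=t/T$. For
$\psi=\sum_nc_ne^{inx}$ and $\sum_n|c_n|^2=1$, the Gross-Pitaevskii equation
reads
\begin{multline}
i\dot c_n=(n-q)^2c_n+\tfrac12\epsilon\,(c_{n-1}+c_{n+1})\\
-\epsilon\kappa\sum_{n_1-n_2+n_3=n}\gamma_{n_1-n_2}\,
c_{n_1}\bar c_{n_2}c_{n_3}.
\label{gp}
\end{multline}
Contact interactions have $\gamma_m=1$, but we allow any fixed, real, even and
bounded weights with $\gamma_1=1$. We call a solution {\it lossless} if, for
some phase $\chi$ and all $n$ and $t$,
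\begin{equation}
c_n(t+T)=e^{i\chi}c_{n-1}(t).
\label{lossless}
\end{equation}
Its density and its momentum distribution in the lattice frame are then
exactly periodic, and its laboratory velocity grows by $v_{\rm B}$ in every
period. We say that a solution {\it starts at rest} if
\begin{equation}
\sum_{n\ne0}2^{|n|}|c_n(0)|\le2\epsilon^{1/3}.
\label{rest}
\end{equation}

Our main result is the following. Fix $a/a_c\ge75$, so that $\alpha>117.8$,
and let
\begin{equation}
\kappa_-=\frac{\alpha^{3/2}}{75},\qquad
\kappa_+=\frac{\pi}{2}\,\alpha\sqrt{1+\alpha}.
\end{equation}
{\it (A) For every sufficiently small $\epsilon>0$ there is a
$\kappa\in(\kappa_-,\kappa_+)$ at which Eq.~(\ref{gp}) has a lossless
solution. It starts at rest, with $1-|c_0(0)|^2=O(\epsilon)$. (B) For $\kappa$
in any bounded range with $\kappa\le\kappa_-$, and sufficiently small
$\epsilon$, no lossless solution starts at rest.} The proof first locates a
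sign change in the two-mode model. It then controls all the other modes over
half a Bloch period, and finally uses time reversal to close the orbit.
Constants in $O(\cdot)$ may depend on $\alpha$ and on the weights, and are
uniform for bounded $\kappa$.

As a preliminary step, we keep only the modes $n=0,1$, which are resonant at
the zone edge $t=T/2$. With $\tau=\epsilon(t-T/2)$, $Z=|c_0|^2-|c_1|^2$ and
$X-iY=2\bar c_0c_1$, this gives the model of Refs.~\cite{wu,zobay},
\begin{equation}
\begin{gathered}
Z'=-Y,\qquad X'=\Delta Y,\qquad Y'=Z-\Delta X,\\
\Delta=\alpha\tau+\kappa Z,
\end{gathered}
\label{two}
\end{equation}
for a unit vector ${\bf s}=(X,Y,Z)$. We write $R^2=X^2+Y^2$ and use three
auxiliary functions,
\begin{align}
K&=Z+\frac{X+\kappa(Z^2-1)/2}{\alpha\tau},\nonumber\\
E&=\tfrac12Y'^2+\tfrac12(1+\Delta^2-\kappa X)Y^2+\alpha XY,\\
H&=\tfrac12\Delta^2+\kappa X+\alpha\arctan(-X/Y).\nonumber
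\end{align}
The last is needed only for $X\le0\le Y$ and $R>0$, with the arctangent in
$[0,\pi/2]$. Differentiation yields
\begin{equation}
\begin{gathered}
K'=-\frac{X+\kappa(Z^2-1)/2}{\alpha\tau^2},\\
E'=\Delta Y^2\left(2\alpha-\tfrac32\kappa Y\right),\qquad
H'=\frac{\alpha XZ}{R^2}.
\end{gathered}
\label{der}
\end{equation}

For any $\alpha>0$ and any $\kappa$, exactly one solution has $Z\to1$ as
$\tau\to-\infty$. To construct this {\it incoming orbit}, we start at
$\tau=-L$ from the point near $Z=1$ with $Y=Y'=0$. There $R=O(1/L)$,
$K=1+O(L^{-2})$ and $E=0$. By Eq.~(\ref{der}), $1-Z=O(1/|\tau|)$ on $[-L,-1]$,
and a subsequence converges as $L\to\infty$. For any solution with $Z\to1$,
integrating $K'$ gives $1-Z=O(\mu/|\tau|)$, where $\mu$ is the supremum of $R$
up to time $\tau$. Since $R^2\le2(1-Z)$, it follows that $R=O(1/|\tau|)$. Two
such solutions therefore obey
\[
\big(|{\bf s}-\tilde{\bf s}|^2\big)'
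=2\kappa(Z-\tilde Z)(X\tilde Y-Y\tilde X)
=O(\tau^{-2})\,|{\bf s}-\tilde{\bf s}|^2,
\]
and must coincide. Uniqueness and the uniform bounds make the orbit continuous
in $\kappa$. We denote its value of $Z$ at $\tau=0$ by $z(\kappa)$.

Let $\tau_1$ be the first time at which either $\Delta=0$ or
$\kappa Y=4\alpha/3$. It is bounded below uniformly for bounded $\kappa$, and
the same holds for the approximating solutions. Before this time $E'\le0$, so
$E\le0$ for those solutions and for their limit. Now $Y$ cannot vanish on an
interval, as that would force $X=Z=0$. Hence $E<0$, and in particular $Y\ne0$.
Together with $Z'=-Y$ and $X'=\Delta Y$ this gives
\begin{equation}
E<0,\qquad X<0<Y\qquad\text{for }\tau\le\tau_1.
\label{early}
\end{equation}
We need four further properties of the incoming orbit for $\alpha>117.8$.

(i) {\it If $\kappa\le9\alpha/4$ and $X<0<Y$ for $\tau<\sigma$, then
$Z(\sigma)>0.82$.} Take $u=1-Z$ as the independent variable and put
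$\rho=\sqrt{2u}\ge R$. Then
\[
\frac{d^2X}{du^2}=\frac{\alpha}{Y}-\kappa
\ge\alpha\Big(\frac1\rho-\frac94\Big).
\]
Thus $X-\alpha(\rho^3/3-9\rho^4/32)$ is convex in $u$ and vanishes at $u=0$.
Its quotient by $u$, namely $2X/\rho^2-\alpha(2\rho/3-9\rho^2/16)$, is
therefore nondecreasing. Suppose that $Z$ reaches $0.82$, where $\rho=3/5$.
Using $X\ge-\rho$ at $\rho=1/5$ and $X\le0$ at $\rho=3/5$, we find
$13\alpha/150\le10$, which is false.

(ii) {\it If $\kappa\le\kappa_-$, then $z(\kappa)>0.15$.} For $\kappa\le0$,
Eq.~(\ref{early}) and (i) give $Z>0.82$ up to $\tau_1$. This forces
$\tau_1\ge0$ and proves the claim. For $0<\kappa\le\kappa_-$, consider a
half-line on which $\kappa R\le\alpha/5$, so that $\Delta'\ge4\alpha/5$. Let
$\mu$ be the supremum of $R$ on it, and let $D=\sqrt{2\alpha}$. The window
$|\Delta|\le D$ lasts at most $5/D$, so $Z$ changes there by at most $5\mu/D$.
Outside it we integrate $(Z+X/\Delta)'=-X\Delta'/\Delta^2$, which bounds the
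change by $2\mu/D$ before the window and by $3\mu/D$ after it. Thus
$1-Z\le10\mu/D$, and $R^2\le2(1-Z)$ gives $\mu\le20/D$. Consequently
$\kappa R<0.19\alpha$, so the half-line extends to all times, and
$Z\ge1-100/\alpha>0.15$.

(iii) {\it If $\Delta$ vanishes at a time $\tau\le0$ and is nonnegative just
before, then $\Delta'<0$ at that time.} Indeed,
$\Delta''=(\kappa X-1)\Delta+\alpha\tau$. At a double zero we have either
$\Delta''<0$, or $\tau=0$ with $\Delta''=0$ and $\Delta'''=\alpha$. In both
cases $\Delta$ would be negative just before.

(iv) {\it Let $\kappa\ge0$, let $X$ have a first zero $\sigma$, and let
$Y,Z\ge0$ up to $\sigma$. Then $Y$ and $Z$ are positive at $\sigma$, and
$\Delta>0$ on $(\tau_1,\sigma)$. Moreover, $\sigma\le\sqrt{\pi/\alpha}$ and
$\kappa<\kappa_+$.} By Eq.~(\ref{der}), $H$ is nonincreasing up to $\sigma$,
where it equals $\Delta^2/2$. Hence $H\ge0$ throughout. If
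$\kappa Y=4\alpha/3$ at $\tau_1$, then $E<0$ implies
$(1+\Delta^2+\kappa|X|)Y<2\alpha|X|$, and so $\Delta^2<\kappa|X|/2$. With
$w=3\kappa|X|/4\alpha$, this gives $H<\alpha(\arctan w-w)<0$, which is
impossible. Therefore $\Delta(\tau_1)=0$. At any zero of $\Delta$ before
$\sigma$, the condition $H\ge0$ reads
\begin{equation}
\kappa|X|\le\alpha\arctan(|X|/Y).
\label{zero}
\end{equation}
This implies $\kappa Y<\alpha$, that is, $\Delta'>0$. So $\tau_1$ is the only
such zero. After it $\Delta>0$ and $Y'\ge Z\ge0$, which keeps $Y$ positive.
Since $\arctan(|X|/Y)\le\pi|X|/2R$, Eq.~(\ref{zero}) also yields
\begin{equation}
\kappa R(\tau_1)\le\pi\alpha/2.
\label{kr}
\end{equation}
At $\tau_1$ we have $Y'=Z$, so $E<0$ gives $Z^2<2\alpha|X|Y\le\alpha R^2$.
Hence $R^2>1/(1+\alpha)$ there, and $\kappa<\kappa_+$ follows. Furthermore,
$\Delta(\sigma)^2/2\le H(\tau_1)\le\pi\alpha/2$, which bounds $\sigma$ as
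claimed. Finally, suppose that $Z(\sigma)=0$. On $[\tau_1,\sigma]$ we have
$Z\ge0$, $Z'<0$ and $Z''\le-Z$, so Sturm comparison gives
$\sigma-\tau_1\le\pi/2$. Then $\Delta(\sigma)\ge0$ implies
$\kappa Z(\tau_1)\le\pi\alpha/2$. Combined with Eq.~(\ref{kr}), this gives
$\kappa\le\pi\alpha/\sqrt2<9\alpha/4$, in contradiction with (i).

We can now show by a shooting argument that
\begin{equation}
z(\kappa_1)<0\quad\text{for some }\kappa_1\in(\kappa_-,\kappa_+].
\label{sign}
\end{equation}
In view of (ii), it suffices to rule out that $z\ge0$ on all of
$[0,\kappa_+]$. Assume that this is so, which means $\Delta(0)\ge0$ on that
interval. Call $\kappa$ {\it escaping} if there is a time $\sigma$ such that
$X<0<Y$ before $\sigma$, while $X=0$ and $Y,Z,\Delta>0$ at $\sigma$, and such
that $\Delta>0$ for $\sigma\le\tau<0$. The last condition is void if
$\sigma\ge0$. The value $\kappa=0$ is escaping. In that case $\tau_1=0$, and
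afterwards $Y$ increases by (i) as long as $X<0$, so that $X'=\alpha\tau Y$
drives $X$ through zero.

The escaping set is open in $[0,\kappa_+]$. The zero of $X$ is transversal,
and Eq.~(\ref{early}) controls early times uniformly. Hence all conditions
persist under a small change of $\kappa$, except possibly the last when
$\Delta(0)=0$. In that case $\Delta'(0)<0$ by (iii). Nearby orbits then have
$\Delta$ decreasing close to $\tau=0$, and the assumption $\Delta(0)\ge0$
keeps it positive.

The escaping set is also closed. Along a convergent sequence of escaping
values, the times $\sigma$ are bounded by (iv) and Eq.~(\ref{early}), so we
may assume that they tend to some $\sigma_*$. The limit orbit has $X\le0$ and
$Y,Z\ge0$ up to $\sigma_*$, with $X(\sigma_*)=0$, and it has $\Delta\ge0$ for
$\sigma_*\le\tau\le0$. Property (iv) applies to the first zero
$\sigma\le\sigma_*$ of its $X$. Suppose that $\Delta(\sigma)=0$. Then
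$\sigma=-\kappa Z/\alpha\le0$, and $\Delta'(\sigma)<0$ by (iii). This requires
$\kappa>0$, so $\sigma<0$. Just after $\sigma$, the quantities $\Delta$, $X$
and $H$ are all negative. If $\sigma<\sigma_*$, this contradicts
$H\ge H(\sigma_*)\ge0$, and if $\sigma=\sigma_*$ it contradicts $\Delta\ge0$.
Therefore $\Delta(\sigma)>0$. Then $X$ changes sign at $\sigma$, so
$\sigma=\sigma_*$, and (iii) excludes zeros of $\Delta$ for $\sigma<\tau<0$.
The limit is thus escaping. By connectedness $\kappa_+$ is escaping too, which
contradicts (iv). This proves Eq.~(\ref{sign}).

We next return to Eq.~(\ref{gp}), for arbitrary $\alpha>0$ and $0\le t\le T/2$.
We call the modes $n\ne0,1$ {\it outer}, and show that every solution starting
at rest satisfies
\begin{gather}
c_n(t)=U_n(t)c_n(0)+r_n(t)\quad(n\text{ outer}),\nonumber\\
|U_n|=1,\qquad
\sum_{n\ne0,1}2^{|n|}|r_n|=O(\epsilon^{1/2}),
\label{tail}\\
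|c_0(T/2)|^2-|c_1(T/2)|^2=z(\kappa)+o(1),
\label{edge}
\end{gather}
uniformly in the initial data as $\epsilon\to0$. Because $T$ is of order
$\epsilon^{-2}$, the averaging~\cite{sanders} has to be carried to second
order.

Put $c_n=b_ne^{-i\theta_n}$, with $\theta_n=\int_0^t(n-q)^2dt$, and use the
norm $\|b\|=\sum_n2^{|n|}|b_n|$. Equation~(\ref{gp}) becomes
$\dot b=\epsilon F(t,b)$. Each term of $F_n$ is an imaginary coefficient times
$e^{i\Phi}\prod_jb_{n_j}^{s_j}$. Here $s_j=\pm1$, with $-1$ denoting complex
conjugation, $\sum_js_j=1$, and
\begin{equation}
\begin{gathered}
\Phi=\theta_n-\sum_js_j\theta_{n_j},\qquad\dot\Phi=m-2\ell q,\\
\ell=n-\sum_js_jn_j,\qquad m=n^2-\sum_js_jn_j^2.
\end{gathered}
\end{equation}
The integers $m$ and $\ell$ have the same parity. All sums below consist of
such products, with at most five factors and $|\ell|\le2$, and their
coefficients are uniformly bounded together with their $q$-derivatives. Since
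$2^{|n|}\le4\prod_j2^{|n_j|}$, these sums and their derivatives with respect
to $b$ converge absolutely and are bounded on bounded sets. We work for as
long as the outer part of $b$ has norm at most $3\epsilon^{1/3}$, and
$|b_0|,|b_1|\le1$ holds by normalization. Equation~(\ref{tail}) will improve
the first bound to $2\epsilon^{1/3}+O(\epsilon^{1/2})$, so that the solution
exists and obeys it up to $T/2$.

Split $F=F_0+F_1$, where $F_0$ contains the lattice coupling between modes $0$
and $1$ and the cubic terms with $m=0$. The latter have $n_2=n_1$ or
$n_2=n_3$, and are of the form $|b_j|^2b_n$. All terms of $F_1$ have
$|\dot\Phi|\ge1$. Dividing each of them by $i\dot\Phi$ defines a sum $h(t,b)$
with real coefficients and $\partial_th=F_1+O(\epsilon^2)$. The variable
$\beta=b-\epsilon h$ then obeys
\begin{equation}
\dot\beta=\epsilon F_0(t,\beta)+\epsilon^2F_2(t,\beta)+O(\epsilon^3),
\end{equation}
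where $F_2=(dF_0)h-(dh)F$, and $d$ is the derivative with respect to $b$ and
$\bar b$. The coefficients of $F_2$ are again imaginary.

The stationary terms of $F_2$, those with $m=\ell=0$, satisfy
\[
\sum_js_jn_j(n_j-1)=n(n-1),\qquad\sum_js_jn_j=n,
\]
and $n(n-1)$ is positive precisely for outer modes. If no factor is outer,
then $n=0$ or $1$, and the product is $\beta_n$ times powers of $|\beta_0|^2$
and $|\beta_1|^2$. If exactly one factor is outer, it must be $\beta_n$ or
$\beta_{1-n}$, with $n$ outer. The second case is impossible, because the
remaining factors carry a momentum of at most $2$, whereas $|2n-1|\ge3$. So
the product has the same diagonal form. Terms with two or more outer factors
have a total norm $O(\epsilon^{2/3})$. We thus obtain
\begin{equation}
\dot\beta_n=-i\nu_n\beta_n+\epsilon L_n+\epsilon^2G_n+O(\epsilon^{8/3}),
\label{nf}
\end{equation}
with the error measured in norm. Here $L$ is the lattice coupling between
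modes $0$ and $1$, and $G$ collects the nonstationary terms of $F_2$. The
frequencies $\nu_n$ are real and uniformly $O(\epsilon)$, and
\begin{equation}
\nu_0-\nu_1=\epsilon\kappa\big(|\beta_0|^2-|\beta_1|^2\big)
+O(\epsilon^{5/3}).
\label{nu}
\end{equation}

The terms of $G$ can be resonant only at $q=0$ or $q=1/2$, since
$|\dot\Phi|\ge2\min(q,\frac12-q)$. For any uniformly bounded factors $f_n(t)$
with $\dot f_n=O(\epsilon)$, it follows that
\begin{equation}
\sum_n2^{|n|}\Big|\int_0^t\epsilon^2f_nG_n\,dt'\Big|=O(\epsilon^{1/2}).
\label{osc}
\end{equation}
Indeed, the times with $\min(q,\frac12-q)<\epsilon^{1/2}$ contribute
$O(\epsilon^2T\epsilon^{1/2})$. Elsewhere $|\dot\Phi|\ge2\epsilon^{1/2}$, and
we integrate each term by parts, using $\|\dot\beta\|=O(\epsilon)$ and
$\ddot\Phi=O(\epsilon^2)$. This contributes
$\epsilon^2\,O(\epsilon^{-1/2}+T\epsilon^{1/2}+T\epsilon)$. Both are
$O(\epsilon^{1/2})$. Choosing $f_n=\exp(i\int_0^t\nu_ndt')$ in
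Eqs.~(\ref{nf}) and (\ref{osc}) proves Eq.~(\ref{tail}), with
$U_n=e^{-i\theta_n}\bar f_n$.

For Eq.~(\ref{edge}), we form $X,Y,Z$ from $\beta_0e^{-i\theta_0}$ and
$\beta_1e^{-i\theta_1}$. By Eqs.~(\ref{nf}) and (\ref{nu}), they obey
Eq.~(\ref{two}) with errors $O(\epsilon^{2/3})$, starting at
$\tau=-1/\alpha\epsilon$ with $K=1+O(\epsilon^{2/3})$. The choice
$f_n=\bar\beta_n$ in Eq.~(\ref{osc}) shows that the time integral of the error
in $Z'$ is only $O(\epsilon^{1/2})$. The remaining errors in $K'$ carry a
factor $1/\tau$ and integrate to $O(\epsilon^{2/3}|\ln\epsilon|)$. Hence
\[
|1-Z|=O(1/|\tau|)+O(\epsilon^{1/2})\qquad\text{for }\tau\le-1.
\]
Take any sequence $\epsilon\to0$, with any data satisfying Eq.~(\ref{rest})
and with convergent $\kappa$. By the Arzel\`a-Ascoli theorem, a subsequence
converges locally uniformly to a solution of Eq.~(\ref{two}) on the unit
sphere with $Z\to1$. This solution is the incoming orbit, and
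Eq.~(\ref{edge}) follows.

It remains to close the orbit exactly. For any phase factor $\Lambda$,
Eq.~(\ref{gp}) is invariant under the two reflections
\begin{equation}
c_n(t)\to\bar c_{-n}(-t),\qquad c_n(t)\to\Lambda\bar c_{1-n}(T-t).
\label{refl}
\end{equation}
Suppose that a solution on $[0,T/2]$ satisfies
\begin{equation}
c_{-n}(0)=\bar c_n(0),\qquad c_{1-n}(T/2)=\Lambda\bar c_n(T/2).
\label{bvp}
\end{equation}
Repeated reflection continues it to all times, and composing the two
reflections gives Eq.~(\ref{lossless}) with $e^{i\chi}=\Lambda$. This use of
reversibility is borrowed from the theory of embedded
solitons~\cite{champneys}, and a related argument was applied to modulated
interactions in Ref.~\cite{gaul}.

We take as unknowns $\kappa\in[\kappa_-,\kappa_1]$ and $\xi_n=c_n(0)$ for
$n\ge1$, with $\|\xi\|=\sum_{n\ge1}2^n|\xi_n|\le\epsilon^{1/3}$. We set
$c_{-n}(0)=\bar\xi_n$ and fix $c_0(0)>0$ by normalization. These data start at
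rest, and the unknowns range over a compact convex subset of
$\ell^1\times\mathbb R$. Evaluating all quantities at $T/2$, we put
$\Lambda=c_0c_1/\max(|c_0c_1|,\frac14)$ and define a map
$(\xi,\kappa)\to(\xi^{\rm new},\kappa^{\rm new})$ by
\begin{equation}
\begin{aligned}
\bar\xi^{\,\rm new}_{n-1}&=\bar U_{1-n}\,(\Lambda\bar c_n-r_{1-n})
\qquad(n\ge2),\\
\kappa^{\rm new}&=P\big(\kappa+|c_0|^2-|c_1|^2\big),
\end{aligned}
\label{map}
\end{equation}
where $P$ is the projection onto $[\kappa_-,\kappa_1]$. Since the index is
lowered by one, Eq.~(\ref{tail}) gives
\begin{equation}
\|\xi^{\rm new}\|\le\tfrac12\|\xi\|+O(\epsilon^{1/2}).
\label{half}
\end{equation}
For small $\epsilon$, the set of unknowns is therefore mapped into itself. The
map is continuous, because $F$ is Lipschitz on bounded sets of $\ell^1$, and
because coordinatewise convergence implies $\ell^1$ convergence on this set.
By Schauder's theorem it has a fixed point.

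By (ii) and Eqs.~(\ref{sign}) and (\ref{edge}), the difference
$|c_0|^2-|c_1|^2$ is positive at $\kappa_-$ and negative at $\kappa_1$. The
fixed point thus has $\kappa_-<\kappa<\kappa_1$ and $|c_0|=|c_1|$. Both moduli
are close to $1/\sqrt2$, so $|\Lambda|=1$ and $c_0=\Lambda\bar c_1$. The first
line of Eq.~(\ref{map}) becomes $c_{1-n}=\Lambda\bar c_n$ for $n\ge2$, and the
cases $n\le0$ follow by conjugation. Hence Eq.~(\ref{bvp}) holds. Finally,
Eq.~(\ref{half}) gives $\|\xi\|=O(\epsilon^{1/2})$, which completes the proof
of (A). For (B), note that if a lossless solution starts at rest, so does its
image under the second reflection in Eq.~(\ref{refl}). The two have opposite
values of $|c_0|^2-|c_1|^2$ at $T/2$. Equation~(\ref{edge}) then requires
$z(\kappa)=o(1)$, which (ii) excludes.

The result can be compared with the mean velocity
$v_m=v_{\rm B}(1/r-1)[1-(1-r)^N]$ that Ref.~\cite{morsch} gives after $N$
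Bloch periods. For $a\ge75a_c$ this never exceeds $0.014\,v_{\rm B}$, whereas
the solution in (A) has $v_m=Nv_{\rm B}$ for every $N$. No finite effective
depth reproduces this, since $\exp(-a_c/a)$ never vanishes. The required
$|C|=\epsilon\kappa/2$ scales as $(U_0/E_{\rm B})(a/a_c)^{3/2}$. This is the
known scaling of the autoresonance threshold~\cite{barak,batalov}, whose
numerical value in our units, $\kappa\approx0.34\,\alpha^{3/2}$, lies between
$\kappa_-$ and $\kappa_+$. Only the Fourier component of the interaction at
the lattice wavevector has to be attractive. For instance, consider two
components of equal mass and density, with couplings
$0<g_{11}=g_{22}<g_{12}$, in lattices displaced by $d/2$. Setting
$\psi_2(x)=\psi_1(x+\pi)$ gives Eq.~(\ref{gp}) with $\kappa>0$ and
$\gamma_m\propto g_{11}+(-1)^mg_{12}$. Statement (A) thus also covers a purely
repulsive mixture.

Several limitations should be kept in mind. The factor $75$ comes from the
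crude estimates (i) and (ii). The fixed-point argument works at any
acceleration for which $z(\kappa)$ changes sign, but we have not proved a sign
change below $75a_c$. Nor have we estimated how small $\epsilon$ must be. The
solution is a mean-field state of a single quasimomentum, on a ring or in an
infinite lattice, and we do not claim that it is stable. An extended
attractive condensate is modulationally unstable at long wavelengths, so a
finite cloud would need a separate analysis. The single-component $^{87}$Rb
condensates of Ref.~\cite{morsch} are repulsive and are not covered by (A).

In summary, we have shown that a constant attractive interaction can cancel
Landau-Zener tunneling exactly in a uniformly accelerated lattice of constant
depth. The resulting Bloch oscillation solves the full Gross-Pitaevskii
equation for all times, at accelerations where non-interacting atoms would
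almost all be lost in the first period.

\end{document}
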